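\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GR}{\Gamma_{\R}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\sinmu}{\mathbf{sin}}
\newcommand{\specmu}{\mathbf{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Matrix}[1]{\begin{pmatrix}#1\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The $SL(3)$ Kuznetsov kernels]{A Short Proof of the Kernel Formulas in the $SL(3)$ Kuznetsov Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F72; Secondary 22E30, 33E20}

\begin{document}

\begin{abstract}
Buttcane wrote the weight functions of the spectral Kuznetsov formula on $SL(3)$ as integrals of the test function against explicit power series.
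We give a short proof of this theorem in which no oscillatory integral is estimated.
The divergent unipotent integral of the Whittaker function is read as an $L^2$ Fourier transform, and the Capelli determinant supplies the differential equations for both kernels at once.
The test function need not be holomorphic.
We also correct two constants and a sign in the original statement.
\end{abstract}

\maketitle

The Kuznetsov formula for $SL(3,\mathbb{Z})$ turns an average of Fourier coefficients of Maass forms, weighted by a test function $f$ of the spectral parameters, into sums of Kloosterman sums.
These sums carry weight functions $H_w(f;y)$ indexed by Weyl elements $w$.
In the formulas of Li \cite[Thm 11.6.19]{Goldfeld}, Blomer \cite{Blomer}, Goldfeld and Kontorovich \cite{GK} and Buttcane \cite{B1}, the weights are oscillatory integrals in many variables.
Buttcane \cite{B2} then reduced each of them to an integral of $f$ against a single power series.
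The purpose of this paper is to give a simpler proof of that reduction.

The hard part of \cite{B2} is an interchange of integrals.
It is carried out by splitting the Whittaker function into four pieces, shifting contours, introducing an auxiliary complex parameter, and continuing a triple oscillatory integral by partitions of unity and repeated integration by parts.
The streamlined treatment of the non-spherical case in \cite{B3} still rests on such a continuation.
On $GL(n)$ the interchange is posed as a conjecture in \cite{B4}, and it is proved for $n=4$ in \cite{B5}.
Recently Kim \cite{Kim} established the convergence of related oscillatory integrals in every rank and identified them with the kernels, taking the kernel representation as a hypothesis.

We use the definitions of \cite[sects.\ 1.8, 1.9]{B2}; the notation is recalled in section \ref{sect:Background}.
For $\mu\in\C^3$ with $\mu_1+\mu_2+\mu_3=0$, put $\nu_{jk}=\mu_j-\mu_k$, $d\mu=d\mu_1\,d\mu_2$ and
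\[ \specmu(\mu)=-\prod_{j<k}\nu_{jk}\tan\frac{\pi}{2}\nu_{jk}, \qquad \sinmu(\mu)=\prod_{j<k}\sin\frac{\pi}{2}\nu_{jk}. \]
With $h_\mu$ the spherical function, the weights are built in three steps:
\begin{align}
\label{eq:FDef}
F(g)&=\frac{1}{96\pi^3}\int_{\Re(\mu)=0}f(\mu)\,h_\mu(g)\,\specmu(\mu)\,d\mu,\\
\label{eq:ODef}
\mathcal{O}_w(f;y,t)&=\int_{\Ub_w}\int_U F(t^{-1}x^{-1}ywx't)\,\psi(x)\psi(x')\,dx\,dx',\\
\label{eq:HDef}
H_w(f;y)&=\frac{2}{\pi|y_1y_2|}\int_{Y^+}\mathcal{O}_w(f;y,t)\,t_1^2t_2\,dt.
\end{align}
Buttcane's power series are
\begin{align*}
J_{w_4}(y_1,\mu)&=|8\pi^3y_1|^{1-\mu_3}\sum_{n\ge0}\frac{(8\pi^3iy_1)^n}{n!\,\Gamma(n+1+\nu_{13})\Gamma(n+1+\nu_{23})},\\
J_{w_l}(y,\mu)&=|4\pi^2y_1|^{1-\mu_3}|4\pi^2y_2|^{1+\mu_1}\sum_{n_1,n_2\ge0}\frac{\Gamma(n_1+n_2+1+\nu_{13})(4\pi^2y_1)^{n_1}(4\pi^2y_2)^{n_2}}{\prod_{j=1}^3\Gamma(n_1+1+\nu_{j3})\Gamma(n_2+1+\nu_{1j})}.
\end{align*}

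\begin{thm}
\label{thm:Main}
Let $f$ be a Schwartz function on $\Re(\mu)=0$ which is symmetric in $\mu$, and let $y_1,y_2\in\R\setminus\{0\}$.
Then
\begin{align*}
H_{w_5}(f;(-1,y_2))&=H_{w_4}(\tilde f;(-y_2,-1)),\qquad \tilde f(\mu)=f(-\mu),\\
H_{w_4}(f;(y_1,-1))&=\frac{1}{2^9\pi^6|y_1|}\int_{\Re(\mu)=0}f(\mu)\,J_{w_4}(-y_1,\mu)\sin\frac{\pi}{2}(\mu_1-\mu_2)\,\frac{\specmu(\mu)}{\sinmu(\mu)}\,d\mu,\\
H_{w_l}(f;y)&=-\frac{1}{2^9\pi^6|y_1y_2|}\int_{\Re(\mu)=0}f(\mu)\,J_{w_l}(y,\mu)\,\frac{\specmu(\mu)}{\sinmu(\mu)}\,d\mu.
\end{align*}
In all three cases, each of the integrals \eqref{eq:ODef} and \eqref{eq:HDef} converges absolutely.
\end{thm}

This is \cite[Thm 1]{B2} without the hypothesis that $f$ be holomorphic, and with three corrections.
The arXiv text of \cite{B2} has $2^{14}\pi^6$ and $J_{w_4}(y_1,\mu)$ in the second formula, and $2^9\pi^3$ in the third.
Section \ref{sect:Constants} traces each difference to a slip in the computations there.

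The theorem amounts to an identity
\begin{equation}
\label{eq:Formal}
\int_{\Ub_w}W(ywxt,\mu)\,\psi(x)\,dx=j_w(y,\mu)\,W(t,\mu)
\end{equation}
for the Whittaker function, in which the integral just fails to converge absolutely.
However, the integral over the central coordinate $x_3$ does converge, and the result is square-integrable in the remaining coordinates.
After conjugating $x$ by $t$, what is left is a Fourier transform whose frequency is given by $t$.
So Plancherel's theorem defines the left side of \eqref{eq:Formal} as a locally square-integrable function of $(y,t)$, and dominated convergence and Fubini's theorem apply to it.
This replaces all of the analysis of oscillatory integrals.

Several ideas are borrowed.
Identifying the kernel from differential equations and leading asymptotics is the plan of \cite{B2}.
Postponing the $t$ integral, and writing the leading terms as degenerate Jacquet integrals, both come from \cite{B3}.
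Integrating over the derived group and then taking a Fourier transform is how Sakellaridis and Venkatesh \cite{SV} and Lapid and Mao \cite[sect.\ 2.5]{LM} regularize Whittaker integrals of tempered matrix coefficients; we apply that device to \eqref{eq:Formal}.
The passage from central elements to Toda equations is due to Kostant \cite{Kostant}, and the count of their solutions goes back to Bump \cite[ch.\ II]{Bump}.
The proof quotes only classical results, which are stated in section \ref{sect:Background}.

\section{Background}
\label{sect:Background}

\subsection{Groups, coordinates and characters}
Let $G=GL(3,\R)/\R^\times\cong SL(3,\R)$, and let $K$ be the image of $O(3)$.
The subgroups $U$ and $Y$ consist of the matrices
\[ x=\Matrix{1&x_2&x_3\\&1&x_1\\&&1},\qquad y=(y_1,y_2)=\Matrix{y_1y_2\\&y_1\\&&1}, \]
and $Y^+\subset Y$ is given by $y_1,y_2>0$.
The measures are $dx=dx_1\,dx_2\,dx_3$ on $U$ and $dt=(t_1t_2)^{-3}dt_1\,dt_2$ on $Y^+$.
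We write $e(u)=e^{2\pi iu}$, $\psi_m(x)=e(m_1x_1+m_2x_2)$ and $\psi=\psi_{(1,1)}$, so that $\psi(yxy^{-1})=\psi_y(x)$.
The Weyl elements we need are
\[ w_4=\Matrix{&1\\&&1\\1},\qquad w_5=\Matrix{&&1\\1\\&1},\qquad w_l=\Matrix{&&1\\&-1\\1}. \]
We set $\Ub_{w_l}=U$, and $\Ub_{w_4}$, $\Ub_{w_5}$ are the subgroups $x_1=0$ and $x_2=0$, respectively.

If $g=xyk$ with $x\in U$, $y\in Y^+$ and $k\in K$, we put $y_i(g)=y_i$ and
\[ p_\mu(g)=y_1^{-\mu_3}y_2^{\mu_1},\qquad \rho=(1,0,-1). \]
For $|\det g|=1$, let $A$ be the length of the last row of $g$ and $B$ the length of the first column of $g^{-1}$.
Then
\begin{equation}
\label{eq:AB}
y_1(g)=B/A^2,\qquad y_2(g)=A/B^2,\qquad p_\rho(g)=1/(AB).
\end{equation}
In particular $p_\rho(gh)\asymp p_\rho(g)$ for $h$ in a compact set.
At $g=wx$ with $x\in\Ub_w$, we have
\begin{equation}
\label{eq:ABw}
A^2=1+x_2^2+x_3^2,\qquad B^2=\begin{cases}1+x_1^2+(x_3-x_1x_2)^2&\text{if }w=w_l,\\ 1+x_2^2&\text{if }w=w_4.\end{cases}
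\end{equation}

Let $\GR(s)=\pi^{-s/2}\Gamma(s/2)$.
The Gindikin--Karpelevich formula \cite[ch.\ IV, \S6]{Helgason} states that, with absolute convergence,
\begin{equation}
\label{eq:GK}
\int_Up_{\rho+\mu}(w_lx)\,dx=\prod_{j<k}\frac{\GR(\nu_{jk})}{\GR(1+\nu_{jk})},\qquad \Re(\mu_1)>\Re(\mu_2)>\Re(\mu_3).
\end{equation}

\subsection{The Capelli determinant}
Let $E_{jk}$ be the standard basis of $\mathfrak{gl}_3$, and for $s\in\C$ put $Z_j=E_{jj}-\rho_j-s$.
By Capelli's theorem \cite{HU}, the row determinant of the matrix with diagonal entries $Z_j$ and off-diagonal entries $E_{jk}$ is central in the enveloping algebra.
Written out, it is
\begin{equation}
\label{eq:Capelli}
C(s)=Z_1Z_2Z_3-E_{12}Z_3E_{21}-E_{23}Z_1E_{32}+E_{12}E_{23}E_{31}+E_{13}(E_{21}E_{32}-Z_2E_{31}).
\end{equation}
For a smooth function $\Phi$ on $G$, write
\[ \Phi(g;X_1\cdots X_r;h)=\partial_{\tau_1}\cdots\partial_{\tau_r}\Phi(ge^{\tau_1X_1}\cdots e^{\tau_rX_r}h)\big|_{\tau=0}, \]
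and extend linearly.
By centrality, $\Phi(g;C(s);h)$ depends only on $gh$.
If $\Phi=p_{\rho+\mu}$ and $g=I$, only the first term of \eqref{eq:Capelli} contributes, so this $\Phi$ satisfies
\begin{equation}
\label{eq:Eigen}
\Phi(g;C(s);h)=\prod_{j=1}^3(\mu_j-s)\,\Phi(gh).
\end{equation}

\subsection{Spherical functions}
The spherical function is $h_\mu(g)=\int_Kp_{\rho+\mu}(kg)\,dk$, where $K$ has volume one.
It satisfies
\begin{equation}
\label{eq:Pairing}
h_\mu(g_1^{-1}g_2)=\frac{1}{2\pi^2}\int_Up_{\rho-\mu}(w_lug_1)\,p_{\rho+\mu}(w_lug_2)\,du
\end{equation}
by \cite[ch.\ IV, Lemma 4.4 and ch.\ I, Thm 5.20]{Helgason}; the number $2\pi^2$ is the value of \eqref{eq:GK} at $\mu=\rho$.

Put $L(g)=\|g\|\,\|g^{-1}\|$, using operator norms.
For symmetric Schwartz $f$, the function \eqref{eq:FDef} lies in Harish-Chandra's Schwartz space (see \cite[ch.\ 6]{GV} or \cite{Anker}).
We use only the resulting bound
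\begin{equation}
\label{eq:HC}
F(g)\ll L(g)^{-1}(1+\log L(g))^{-8}.
\end{equation}

\subsection{Whittaker functions}
The Jacquet integral
\[ W(g,\mu)=\int_Up_{\rho+\mu}(w_lug)\,\overline{\psi(u)}\,du \]
converges in the region of \eqref{eq:GK}, and continues to a function which is entire in $\mu$ and smooth in $g$ \cite{Jacquet}.
It inherits \eqref{eq:Eigen}, and $W(xgk,\mu)=\psi(x)W(g,\mu)$.
For $g=t\in Y^+$, conjugating $u$ by $\diag(1,-1,1)$ shows that $\overline\psi$ may be replaced by $\psi$.
Hence $W(t,-\mu)=\overline{W(t,\mu)}$ on $\Re(\mu)=0$.

Let $\Lambda(\mu)=\prod_{j<k}\GR(1+\nu_{jk})$ and $W^*=\Lambda W$.
For $\Re(\mu)=0$ and $y\in Y^+$, Bump's formula (\cite{Bump}, \cite[sect.\ 6.1]{Goldfeld}) reads
\begin{equation}
\label{eq:MB}
W^*(y,\mu)=\frac14\iint\frac{\prod_{j=1}^3\GR(s_1-\mu_j)\GR(s_2+\mu_j)}{\GR(s_1+s_2)}\,y_1^{1-s_1}y_2^{1-s_2}\,\frac{ds_1\,ds_2}{(2\pi i)^2},
\end{equation}
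along any vertical lines with $\Re(s_i)>0$.
In particular, $W^*$ is symmetric in $\mu$.
Stade's formula \cite{Stade}, at the point $s=1$, evaluates $\int_{Y^+}|W^*(t,\mu)|^2t_1^2t_2\,dt$ as $\prod_{j,k}\GR(1+\nu_{jk})/(4\GR(3))$.
Equivalently,
\begin{equation}
\label{eq:Stade}
\int_{Y^+}|W(t,\mu)|^2\,t_1^2t_2\,dt=\frac\pi2,\qquad\Re(\mu)=0.
\end{equation}

To describe the leading terms of $W^*$, set
\begin{equation}
\label{eq:gamma}
\gamma(\nu)=\frac{\GR(-\nu)}{\GR(1+\nu)}=-\frac{\pi(2\pi)^\nu}{\Gamma(1+\nu)\sin\frac\pi2\nu}.
\end{equation}
To each $w\in\{w_4,w_l\}$ we attach a set $Y_w\subset Y$, dilations $d_\epsilon\in Y^+$, a group $\Sigma_w$ of permutations $\mu\mapsto\mu^\sigma$, and a coefficient $c_w$:
\[ \begin{array}{c|cccc}
w&Y_w&d_\epsilon&\Sigma_w&c_w(\mu)\\ \hline
w_l&Y&(\epsilon,\epsilon)&\text{all six}&\gamma(\nu_{12})\gamma(\nu_{13})\gamma(\nu_{23})\\
w_4&\{y_2=-1\}&(\epsilon,1)&\text{the three cyclic ones}&\gamma(\nu_{13})\gamma(\nu_{23})
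\end{array} \]
We also put $P_{w_l}(g,\mu)=p_{\rho+\mu}(g)$ and, for $y\in Y^+$,
\[ P_{w_4}(xyk,\mu)=\frac{2\,e(x_2)}{\GR(1+\nu_{12})}\,y_1^{1-\mu_3}y_2^{1-\mu_3/2}K_{\nu_{12}/2}(2\pi y_2). \]
By Basset's integral for the $K$-Bessel function, this is a $GL(2)$ Jacquet integral: with $w_2=w_lw_4^{-1}$,
\begin{equation}
\label{eq:GL2}
P_{w_4}(g,\mu)=\int_\R p_{\rho+\mu}\bigl(w_2(I+uE_{12})g\bigr)\,e(-u)\,du,\qquad\Re(\nu_{12})>0.
\end{equation}
Call $\mu$ \emph{regular} if $\Re(\mu)=0$ and the $\mu_j$ are distinct.

\begin{lem}
\label{lem:Whitt}
\textup{(a)} Fix $0<a,b<1$.
There is an $N$ such that $W(y,\mu)\ll(1+|\mu|)^Ny_1^ay_2^b$ for all $y\in Y^+$ and $\Re(\mu)=0$.

\textup{(b)} Fix a regular $\mu$.
Then $W^*(y,\mu)\ll\min(y_1,1)\min(y_2,1)$ on $Y^+$.
Moreover, for $w\in\{w_4,w_l\}$ and every $g\in G$,
\[ R_\epsilon(g):=\frac{1}{p_\rho(d_\epsilon)}\Bigl(W^*(d_\epsilon g,\mu)-\sum_{\sigma\in\Sigma_w}c_w(\mu^\sigma)\Lambda(\mu^\sigma)P_w(d_\epsilon g,\mu^\sigma)\Bigr)\to0\quad\text{as }\epsilon\to0^+. \]
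\end{lem}

\begin{proof}
(a) In \eqref{eq:MB} take $s=(1-a+i\tau_1,1-b+i\tau_2)$, and let $r_1\ge r_2\ge r_3$ be the imaginary parts of the $\mu_j$.
By Stirling's formula, the integrand divided by $\Lambda(\mu)$ is at most $y_1^ay_2^be^{-\pi E/4}$ times a polynomial in $\tau$ and $r$, where
\[ E=\sum_j\bigl(|\tau_1-r_j|+|\tau_2+r_j|\bigr)-|\tau_1+\tau_2|-2(r_1-r_3). \]
The terms $j=1,3$ add up to at least $2(r_1-r_3)$, and the term $j=2$ is at least $|\tau_1+\tau_2|$.
So $E\ge0$.
Also $E\ge2|\tau_1|+2|\tau_2|-O(|\mu|)$, and the bound follows.

(b) If $y_i\ge1$, take $\Re(s_i)=1$.
If $y_i<1$, move the line to $\Re(s_i)=-1$, crossing three simple poles on $\Re(s_i)=0$.
Every resulting term obeys the stated bound.

For $w_l$, move both lines.
The double residue at $(\mu_3,-\mu_1)$ is $c_{w_l}(\mu)\Lambda(\mu)p_{\rho+\mu}(y)$, and there are five more obtained by permuting $\mu$.
Those at $(\mu_j,-\mu_j)$ vanish, and all other terms are $O(y_1y_2(y_1+y_2))$.
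For $w_4$, move only the $s_1$ line, leaving an error $O(y_1^2)$.
The residue at $s_1=\mu_3$ is $c_{w_4}(\mu)\Lambda(\mu)P_{w_4}(y,\mu)$, by the standard formula
\[ \int_{\Re(s)=1}\GR(s+\nu)\GR(s-\nu)\,v^{-s}\frac{ds}{2\pi i}=4K_\nu(2\pi v). \]
This proves the limit for $g\in Y^+$.
It extends to $g=xyk$ because $\psi(d_\epsilon xd_\epsilon^{-1})$ tends to $1$ for $w_l$ and to $e(x_2)$ for $w_4$.
\end{proof}

\section{The weight functions}
Until section \ref{sect:w5}, $w$ is either $w_4$ or $w_l$.

\subsection{The majorants}
For $x\in\Ub_w$, let $\dot x$ denote the coordinates other than $x_3$, so $\dot x=(x_1,x_2)$ for $w_l$ and $\dot x=x_2$ for $w_4$.
For a function $\phi$ on $\Ub_w$, put
\[ \|\phi\|_w^2=\int\Bigl(\int_\R|\phi(x)|\,dx_3\Bigr)^2d\dot x. \]
When this is finite, $\int\phi\,dx_3$ has an $L^2$ Fourier transform, which we call $\hat\phi$.
It is normalized so that $\hat\phi(m)=\int_{\Ub_w}\phi(x)\psi_m(x)\,dx$ when $\phi$ is also integrable; for $w_4$ the only frequency is $m_2$.
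Plancherel's theorem gives
\begin{equation}
\label{eq:Plancherel}
\|\hat\phi\|_{L^2}\le\|\phi\|_w.
\end{equation}
So if $\phi_n\to\phi$ pointwise under a majorant of finite norm, then $\hat\phi_n\to\hat\phi$ in $L^2$.

\begin{lem}
\label{lem:Majorant}
\textup{(a)} With $A,B$ as in \eqref{eq:ABw}, we have $\|A^{-\alpha}B^{-\beta}\|_w<\infty$ provided that $\alpha,\beta>\frac34$ and, in the case $w=w_4$, that $\alpha>1$.

\textup{(b)} Let $q=p_\rho\cdot(1+|\log p_\rho|)^{-4}$.
Then $\int_{\Ub_w}q(wx)\,dx<\infty$.
\end{lem}

\begin{proof}
(a) For $w_4$ we have $A^2=B^2+x_3^2$, so the $x_3$ integral is $B^{1-\alpha-\beta}\int_\R(1+u^2)^{-\alpha/2}du$.
This is square-integrable in $x_2$.

For $w_l$ we may assume $\alpha=\beta<1$, since $A,B\ge1$.
Put $T=(1+|x_1|)(1+|x_2|)$.
From $|x_1x_2|\le|x_3|+|x_3-x_1x_2|$ we get $\max(A,B)\gg T$.
Hence $AB\gg|u|\max(|u|,T)$, with $u=x_3$ where $A\le B$ and $u=x_3-x_1x_2$ elsewhere.
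The $x_3$ integral is therefore $O(T^{1-2\alpha})$, which is square-integrable.

(b) For $0<\epsilon<1$ we have $\int_{\Ub_w}(AB)^{-1-\epsilon}dx\ll\epsilon^{-3}$, by the computation above for $w_4$ and by \eqref{eq:GK} at $\mu=\epsilon\rho$ for $w_l$.
Multiply by $\epsilon^3$ and integrate, using $\int_0^1X^{-\epsilon}\epsilon^3d\epsilon\gg(1+\log X)^{-4}$ for $X\ge1$.
\end{proof}

\subsection{The general term}
The inner integral in \eqref{eq:ODef} was evaluated in \cite[Lemma 3]{B1}.
Here is a proof for our class of test functions.

\begin{lem}
\label{lem:Inner}
For $t\in Y^+$ and $g\in G$ we have $\int_U|F(t^{-1}x^{-1}g)|\,dx\ll_tq(g)$, and
\[ \Phi_t(g):=\int_UF(t^{-1}x^{-1}g)\psi(x)\,dx=\frac{1}{192\pi^5}\int_{\Re(\mu)=0}f(\mu)W(t,-\mu)W(g,\mu)\,\specmu(\mu)\,d\mu. \]
\end{lem}

\begin{proof}
For the bound we may take $g=y\in Y^+$.
The integral is then $\int_U(y_1y_2)^2|F(t^{-1}yx)|\,dx$.
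Comparing norms with eigenvalues gives $L(yx)\ge(y_1y_2)^{\pm1}$, while \eqref{eq:AB} gives
\[ L(yx)=L(w_lyx)\ge p_\rho(w_lyx)^{-1}=y_1y_2\,p_\rho(w_lx)^{-1}. \]
In particular, both $|\log p_\rho(y)|$ and $|\log p_\rho(w_lx)|$ are at most $2\log L(yx)$.
By \eqref{eq:HC} the integrand is $\ll_tq(y)q(w_lx)$, and Lemma \ref{lem:Majorant}(b) applies.

For the formula, put $\xi(u)=p_{\rho-\mu}(w_lut)$ and $\eta(u)=p_{\rho+\mu}(w_lug)$.
These are $O(p_\rho(w_lu))$ uniformly on $\Re(\mu)=0$, so their norms $\|\cdot\|_{w_l}$ are bounded.
Since $x_3$ is central in $U$, \eqref{eq:Pairing} and Parseval's identity give
\begin{equation}
\label{eq:Parseval}
\int_\R h_\mu(t^{-1}x^{-1}g)\,dx_3=\frac{1}{2\pi^2}\int_{\R^2}\hat\xi(m)\hat\eta(-m)\,\overline{\psi_m(x)}\,dm_1\,dm_2.
\end{equation}
For almost all $m$ with $m_1,m_2>0$, we have
\[ \hat\xi(m)=m_1^{-\mu_1-1}m_2^{\mu_3-1}W(mt,-\mu),\qquad\hat\eta(-m)=m_1^{\mu_1-1}m_2^{-\mu_3-1}W(mg,\mu). \]
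Indeed, with $\pm\mu$ replaced by $\pm\mu+\epsilon\rho$, this is the substitution $u\mapsto m^{-1}um$ in a convergent Jacquet integral, and we may let $\epsilon\to0^+$ under the majorant $O(p_\rho(w_lu))$.

The product $\hat\xi(m)\hat\eta(-m)$ is bounded in $L^1$, so we may integrate \eqref{eq:Parseval} against $f(\mu)\specmu(\mu)$.
Fourier inversion then gives, for almost all $m\in Y^+$,
\[ \int_UF(t^{-1}x^{-1}g)\psi_m(x)\,dx=\frac{(m_1m_2)^{-2}}{192\pi^5}\int_{\Re(\mu)=0}f(\mu)W(mt,-\mu)W(mg,\mu)\,\specmu(\mu)\,d\mu. \]
Both sides are continuous in $m$, the right side by Lemma \ref{lem:Whitt}(a).
Take $m=(1,1)$.
\end{proof}

\subsection{The regularized integral}
Let $y\in Y_w$ and $t\in Y^+$.
Whenever the integrals converge, the substitution $x\mapsto txt^{-1}$ gives
\begin{equation}
\label{eq:Conj}
\int_{\Ub_w}\Phi(ywxt)\psi(x)\,dx=\delta(t)\int_{\Ub_w}\Phi(zwx)\psi_m(x)\,dx,
\end{equation}
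where $z=ywtw^{-1}$ and, explicitly,
\begin{equation}
\label{eq:zm}
\begin{aligned}
z&=(y_1/t_2,\;y_2/t_1),&m&=t,&\delta(t)&=t_1^2t_2^2&&\text{for }w_l,\\
z&=(y_1/(t_1t_2),\;-t_1),&m_2&=t_2,&\delta(t)&=t_1t_2^2&&\text{for }w_4.
\end{aligned}
\end{equation}
The map $(y,t)\mapsto(z,m)$ is a diffeomorphism from $Y_w\times Y^+$ onto an open subset of $Y\times\R^2$ or $Y\times\R$, respectively.

Call a family of continuous functions $\Phi$ on $G$ \emph{dominated} if, for $z$ in any compact subset of $Y$, the functions $x\mapsto\Phi(zwx)$ have a common majorant of finite norm $\|\cdot\|_w$.
By \eqref{eq:AB}, a bound $\Phi(g)\ll y_1(g)^ay_2(g)^b$ gives the majorant $A^{b-2a}B^{a-2b}$.
By Lemma \ref{lem:Majorant}(a), such a bound suffices when
\begin{equation}
\label{eq:Pairs}
(a,b)=(0.99,0.95)\text{ for either }w,\qquad(1,1)\text{ for }w_l,\qquad(1,0.9)\text{ for }w_4.
\end{equation}
For dominated $\Phi$ we define
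\[ I_w\Phi(y,t)=\delta(t)\,\widehat{\phi_z}(m),\qquad\phi_z(x)=\Phi(zwx). \]
By \eqref{eq:Plancherel}, the partial Fourier transform $\widehat{\phi_z}(m)$ is locally square-integrable in $(z,m)$.
So $I_w\Phi$ is a well-defined element of $L^2_{\mathrm{loc}}(Y_w\times Y^+)$.
The following properties are immediate from the definition and \eqref{eq:Plancherel}.
\begin{enumerate}
\item[(I1)] If \eqref{eq:Conj} converges absolutely for all $(y,t)$, it equals $I_w\Phi(y,t)$ almost everywhere.
\item[(I2)] On a dominated family, $I_w$ takes pointwise limits to limits in $L^2_{\mathrm{loc}}$, and it commutes with integration over the family against a finite measure.
\item[(I3)] The image of $g\mapsto\Phi(d_\epsilon g)$ under $I_w$ is $I_w\Phi(d_\epsilon y,t)$.
\end{enumerate}

For $y\in Y_w$, let $J_w^*(y,\mu)$ be the multiple of $J_{w_4}(-y_1,\mu)$ or $J_{w_l}(y,\mu)$ with leading term $p_{\rho+\mu}(y)$.
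In terms of Pochhammer symbols,
\begin{align*}
J^*_{w_4}(y,\mu)&=p_{\rho+\mu}(y)\sum_{n\ge0}\frac{(-8\pi^3iy_1)^n}{n!\,(1+\nu_{13})_n(1+\nu_{23})_n},\\
J^*_{w_l}(y,\mu)&=p_{\rho+\mu}(y)\sum_{n_1,n_2\ge0}b(n_1,n_2)\,(4\pi^2y_1)^{n_1}(4\pi^2y_2)^{n_2},\\
b(n_1,n_2)&=\frac{(1+\nu_{13})_{n_1+n_2}}{n_1!\,n_2!\,(1+\nu_{13})_{n_1}(1+\nu_{23})_{n_1}(1+\nu_{12})_{n_2}(1+\nu_{13})_{n_2}}.
\end{align*}
We can now state \eqref{eq:Formal} precisely.
Its proof occupies the next two subsections.

\begin{prop}
\label{prop:Kernel}
For regular $\mu$ and almost all $(y,t)\in Y_w\times Y^+$,
\[ \bigl(I_wW(\cdot,\mu)\bigr)(y,t)=j_w(y,\mu)W(t,\mu),\qquad j_w(y,\mu):=\sum_{\sigma\in\Sigma_w}c_w(\mu^\sigma)J_w^*(y,\mu^\sigma). \]
\end{prop}

\subsection{The differential equations}
Fix a regular $\mu$, and write $W^*=W^*(\cdot,\mu)$ and $\theta_i=y_i\partial_{y_i}$.
For a function $v$ on $Y_w$, consider the equations
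\begin{align}
\label{eq:El}
\prod_j(\mu_j-s)\,v&=-(\theta_1+s)\bigl[(\theta_2-s)(\theta_1-\theta_2-s)+4\pi^2y_2\bigr]v+4\pi^2(\theta_2-s)y_1v,\\
\label{eq:E4}
\prod_j(\theta_1+\mu_j)\,v&=-8\pi^3iy_1v.
\end{align}
By a \emph{solution} we mean a function in $L^2_{\mathrm{loc}}(Y_w)$ which satisfies, in the sense of distributions, \eqref{eq:El} for all $s\in\C$ if $w=w_l$, or \eqref{eq:E4} if $w=w_4$.

An identity $\sum_ns^nv_n=0$ that holds for all $s$ implies $\sum_n(-\theta_1)^nv_n=0$.
We refer to this step as substituting $s=-\theta_1$.
It removes every term having $\theta_1+s$ as a left factor.

\begin{lem}
\label{lem:IsSolution}
For $\omega\in C_c^\infty(Y^+)$, the function $|y_1y_2|^{-1}\int_{Y^+}I_wW^*(y,t)\,\omega(t)\,dt$ is a solution.
\end{lem}

\begin{proof}
For $z\in Y$ and $x\in\Ub_w$, put
\[ V(z,x)=|z_1z_2|^{-1}W^*(zwx),\qquad D_{jk}V(z,x)=|z_1z_2|^{-1}W^*(z;E_{jk};wx), \]
and for the moment let $\theta_i=z_i\partial_{z_i}$.
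Apply \eqref{eq:Eigen} with $g=z$ and $h=wx$.
By the left equivariance of $W^*$, leading factors $E_{12}$, $E_{23}$, $E_{13}$ in \eqref{eq:Capelli} become $2\pi iz_2$, $2\pi iz_1$, $0$.
After division by $|z_1z_2|$, the factors $Z_1$, $Z_2$, $Z_3$ become $\theta_2-s$, $\theta_1-\theta_2-s$, $-\theta_1-s$.
Thus
\begin{equation}
\label{eq:PDE}
\begin{aligned}
\prod_j(\mu_j-s)\,V={}&-(\theta_1+s)\bigl[(\theta_2-s)(\theta_1-\theta_2-s)-2\pi iz_2D_{21}\bigr]V\\
&-2\pi i(\theta_2-s)z_1D_{32}V-4\pi^2z_1z_2D_{31}V.
\end{aligned}
\end{equation}
Moving $E_{jk}$ across $w$ gives
\begin{align*}
D_{31}&=\partial_{x_3},&D_{32}&=-\partial_{x_2}-x_1\partial_{x_3},&D_{21}&=-\partial_{x_1}&&\text{for }w_l,\\
D_{31}&=\partial_{x_2},&D_{32}&=\partial_{x_3}&&&&\text{for }w_4.
\end{align*}
For $w_4$, we eliminate $D_{21}$ by substituting $s=-\theta_1$.

Now integrate over $x_3$, in the sense of distributions in $(z,\dot x)$.
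The terms containing $\partial_{x_3}$ drop out.
To see this, test against $\varphi(z,\dot x)\chi(x_3/X)$, with $\varphi,\chi$ smooth and compactly supported and $\chi(0)=1$, and let $X\to\infty$.
Since $V$ is integrable on $\operatorname{supp}(\varphi)\times\R$, those terms are $O(1/X)$.

Next take the Fourier transform in $\dot x$, which replaces $\partial_{x_i}$ by $-2\pi im_i$, and pass to the coordinates $(y,t)$.
By \eqref{eq:zm}, each remaining $\theta_i$ becomes $y_i\partial_{y_i}$.
Also $z_1m_2=y_1$ and $z_2m_1=y_2$ for $w_l$, while $z_1z_2m_2=-y_1$ for $w_4$.
So \eqref{eq:PDE} turns into \eqref{eq:El} or \eqref{eq:E4} for $\hat V$.
Finally, $\hat V$ is $|y_1y_2|^{-1}I_wW^*(y,t)$ times a smooth positive function of $t$, and $t$ does not appear in the equations.
\end{proof}

\begin{lem}
\label{lem:Unique}
The functions $|y_1y_2|^{-1}J_w^*(y,\mu^\sigma)$, $\sigma\in\Sigma_w$, are solutions.
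A solution $v$ such that $v(d_\epsilon y)\to0$ in $L^2_{\mathrm{loc}}(Y_w)$ as $\epsilon\to0^+$ is zero.
\end{lem}

\begin{proof}
The equations are symmetric in $\mu$, so for the first claim we may take $\sigma$ trivial.
For $w_4$ the claim is clear from the series.
For $w_l$, put $l_1=n_1-\mu_3$ and $l_2=n_2+\mu_1$, and let $b$ vanish at negative indices.
Comparing coefficients in \eqref{eq:El}, we need
\begin{multline*}
\Bigl[\prod_j(\mu_j-s)+(l_1+s)(l_2-s)(l_1-l_2-s)\Bigr]b(n_1,n_2)\\
=(l_2-s)\,b(n_1-1,n_2)-(l_1+s)\,b(n_1,n_2-1).
\end{multline*}
Both sides have degree at most one in $s$, so it is enough to check the two distinct points $s=-l_1$ and $s=l_2$.
There the identity reads
\begin{align*}
n_1(n_1+\nu_{13})(n_1+\nu_{23})\,b(n_1,n_2)&=(n_1+n_2+\nu_{13})\,b(n_1-1,n_2),\\
n_2(n_2+\nu_{12})(n_2+\nu_{13})\,b(n_1,n_2)&=(n_1+n_2+\nu_{13})\,b(n_1,n_2-1),
\end{align*}
and these hold by the definition of $b$.

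Next we show that, on each component of $Y_w$, the solutions form a space of dimension at most $|\Sigma_w|$.
For $w_4$ we have a nonsingular ordinary differential equation of order three.
For $w_l$, taking the coefficient of $s$ in \eqref{eq:El}, and separately substituting $s=-\theta_1$, we get
\begin{align*}
(\theta_1^2-\theta_1\theta_2+\theta_2^2)v&=\Bigl(\tfrac12\sum_j\mu_j^2+4\pi^2(y_1+y_2)\Bigr)v,\\
\prod_j(\theta_1+\mu_j)\,v&=4\pi^2(\theta_1+\theta_2)(y_1v).
\end{align*}
The first equation is elliptic, so $v$ is real analytic.
Use the first equation to rewrite $\theta_1^i\theta_2^jv$ when $j\ge2$, and the second when $i\ge3$.
By induction on $i+j$ and then on $j$, every $\theta_1^i\theta_2^jv$ is a combination, with polynomial coefficients, of the six with $i\le2$ and $j\le1$.
Their values at one point therefore determine $v$ on the component.

Finally, suppose $v=\sum_\sigma e_\sigma|y_1y_2|^{-1}J_w^*(y,\mu^\sigma)$ on a component.
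Then, locally uniformly,
\[ v(d_\epsilon y)=\sum_\sigma e_\sigma\,p_{\mu^\sigma}(d_\epsilon)\,p_{\mu^\sigma}(y)+O(\epsilon). \]
The functions $p_{\mu^\sigma}$ are linearly independent on every open subset of $Y_w$, and $|p_{\mu^\sigma}(d_\epsilon)|=1$.
So $v(d_\epsilon y)\to0$ forces every $e_\sigma$ to vanish.
Taking $v=0$ shows that our solutions are independent, hence a basis, and the second claim follows.
\end{proof}

\subsection{The asymptotic analysis}
On the leading terms $P_w$, the operator $I_w$ just completes a Jacquet integral.

\begin{lem}
\label{lem:Model}
For $\Re(\mu)=0$ we have $\bigl(I_wP_w(\cdot,\mu)\bigr)(y,t)=p_{\rho+\mu}(y)W(t,\mu)$.
\end{lem}

\begin{proof}
First replace $\mu$ by $\mu'=\mu+\epsilon\rho$ with $0<\epsilon\le1$, so that the integrals below converge absolutely by \eqref{eq:GK}, and (I1) applies.
For $w_l$ the claim is then the definition of $W(t,\mu')$.
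For $w_4$, the condition $y_2=-1$ gives $(I+uE_{12})yw_4=yw_4(I-uE_{23})$, and $w_2$ commutes with $y$ up to signs.
So by \eqref{eq:GL2},
\[ \int_{\Ub_{w_4}}P_{w_4}(yw_4xt,\mu')\psi(x)\,dx=p_{\rho+\mu'}(y)\int_{\Ub_{w_4}}\int_\R p_{\rho+\mu'}\bigl(w_l(I-uE_{23})xt\bigr)e(-u)\psi(x)\,du\,dx. \]
With $x_1=-u$, the double integral is $W(t,\mu')$.

Now let $\epsilon\to0^+$ using (I2).
The family is dominated for $w_l$ because $p_\rho(w_lx)\le1$.
It is dominated for $w_4$ because $P_{w_4}(g,\mu')\ll y_1(g)^{1+\epsilon}y_2(g)^{0.9}$ uniformly in $0\le\epsilon\le1$, and $y_1(w_4x)\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Kernel}]
The functions $R_\epsilon$ of Lemma \ref{lem:Whitt}(b) tend to zero pointwise.
Uniformly in $\epsilon$, they are $O(y_1(g)y_2(g))$ for $w_l$ and $O(y_1(g)y_2(g)^{0.9})$ for $w_4$, since $W^*$ and $P_w$ obey these bounds.
So $I_wR_\epsilon\to0$ in $L^2_{\mathrm{loc}}$, by \eqref{eq:Pairs} and (I2).
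By (I3), Lemma \ref{lem:Model} and the symmetry of $W^*$ in $\mu$,
\[ I_wR_\epsilon(y,t)=\frac{1}{p_\rho(d_\epsilon)}\Bigl(I_wW^*(d_\epsilon y,t)-\sum_\sigma c_w(\mu^\sigma)\,p_{\rho+\mu^\sigma}(d_\epsilon y)\,W^*(t)\Bigr). \]
Replacing $p_{\rho+\mu^\sigma}$ by $J_w^*(\cdot,\mu^\sigma)$ changes this by $O(\epsilon)$, locally uniformly.
Hence, for any $\omega\in C_c^\infty(Y^+)$, the function
\[ v(y)=|y_1y_2|^{-1}\int_{Y^+}\bigl(I_wW^*(y,t)-j_w(y,\mu)W^*(t)\bigr)\,\omega(t)\,dt \]
satisfies $v(d_\epsilon y)\to0$ in $L^2_{\mathrm{loc}}$.
By Lemmas \ref{lem:IsSolution} and \ref{lem:Unique} it is a solution, and so it is zero.
As $\omega$ is arbitrary, the proposition follows on dividing by $\Lambda(\mu)$.
\end{proof}

\subsection{\texorpdfstring{The long element and $w_4$ terms}{The long element and w4 terms}}
We first note that $j_w(y,\mu)\specmu(\mu)$ is polynomially bounded on $\Re(\mu)=0$, locally uniformly in $y$.
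For real $r$, \eqref{eq:gamma} gives $|\gamma(ir)|^2=2\pi/(r\tanh\frac\pi2r)$, which takes care of $c_w(\mu)\specmu(\mu)$.
The series $J_w^*$ are bounded independently of $\mu$, because
\[ |(1+ir)_n|\ge n!,\qquad\left|\frac{(1+ir)_{n_1+n_2}}{(1+ir)_{n_1}(1+ir)_{n_2}}\right|=\prod_{k=1}^{n_2}\frac{|n_1+k+ir|}{|k+ir|}\le\binom{n_1+n_2}{n_2}. \]

Fix $t_0\in Y^+$.
By Lemma \ref{lem:Whitt}(a) and \eqref{eq:Pairs}, the family $(1+|\mu|)^{-N}W(\cdot,\mu)$ is dominated, so by (I2) we may apply $I_w$ under the $\mu$ integral in Lemma \ref{lem:Inner}.
The bound in Lemma \ref{lem:Inner} and Lemma \ref{lem:Majorant}(b) show that \eqref{eq:ODef} converges absolutely and that (I1) applies to $\Phi_{t_0}$.
Since almost every $\mu$ is regular, Proposition \ref{prop:Kernel} gives
\[ \int_{\Ub_w}\Phi_{t_0}(ywxt)\psi(x)\,dx=\frac{1}{192\pi^5}\int_{\Re(\mu)=0}f(\mu)\,j_w(y,\mu)\,W(t_0,-\mu)W(t,\mu)\,\specmu(\mu)\,d\mu \]
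for almost all $(y,t)$.
Both sides are continuous in $(y,t)$ by dominated convergence, so this holds everywhere.
Taking $t_0=t$, we get
\begin{equation}
\label{eq:OValue}
\mathcal{O}_w(f;y,t)=\frac{1}{192\pi^5}\int_{\Re(\mu)=0}f(\mu)\,j_w(y,\mu)\,|W(t,\mu)|^2\,\specmu(\mu)\,d\mu.
\end{equation}
By \eqref{eq:Stade} and Fubini's theorem, \eqref{eq:HDef} converges absolutely and
\[ H_w(f;y)=\frac{1}{192\pi^5|y_1y_2|}\int_{\Re(\mu)=0}f(\mu)\,j_w(y,\mu)\,\specmu(\mu)\,d\mu. \]
As $f$ is symmetric, the six or three terms of $j_w$ contribute equally.
By \eqref{eq:gamma},
\[ c_{w_l}(\mu)J^*_{w_l}(y,\mu)=-\frac{J_{w_l}(y,\mu)}{16\pi\,\sinmu(\mu)},\qquad c_{w_4}(\mu)J^*_{w_4}(y,\mu)=\frac{J_{w_4}(-y_1,\mu)\sin\frac\pi2\nu_{12}}{8\pi\,\sinmu(\mu)}. \]
Since $\frac{6}{192\cdot16}=\frac{3}{192\cdot8}=2^{-9}$, we obtain the last two formulas of Theorem \ref{thm:Main}.

\subsection{\texorpdfstring{The $w_5$ term}{The w5 term}}
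\label{sect:w5}
As in \cite[sect.\ 2.3]{B2}, we use the automorphism $g^\iota=w_l\,{}^tg^{-1}w_l$.
It preserves $U$ and $\psi$, carries $\Ub_{w_5}$ to $\Ub_{w_4}$, and respects the measures on these groups.
It swaps the two coordinates of $Y$, and $w_5^\iota=\diag(-1,-1,1)\,w_4$.
The matrices $g^\iota$ and $g^{-1}$ have the same singular values, so $h_\mu(g^\iota)=h_{-\mu}(g)$ by \eqref{eq:Pairing}.
Applying $\iota$ to the argument of $F$ in \eqref{eq:ODef} therefore gives
\[ \mathcal{O}_{w_5}(f;(-1,y_2),t)=\mathcal{O}_{w_4}(\tilde f;(-y_2,-1),t^\iota). \]
By \eqref{eq:MB} we have $W^*(t^\iota,\mu)=W^*(t,-\mu)$, and so $|W(t^\iota,\mu)|=|W(t,\mu)|$.
Thus \eqref{eq:OValue} allows us to replace $t^\iota$ by $t$ on the right.
Integrating over $t$ completes the proof of Theorem \ref{thm:Main}.
\qed

\section{Aside on the constants}
\label{sect:Constants}
We account here for the differences between Theorem \ref{thm:Main} and \cite[Thm 1]{B2}.
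Section numbers refer to the arXiv text of \cite{B2} dated 14 November 2014.
\begin{enumerate}
\item Section 2.5.2 applies Stade's formula at $s=1$ without its factor $\pi^{-3s}$.
Restoring that factor changes $2^9\pi^3$ to $2^9\pi^6$.
\item The asymptotic of $W^*$ as $y_1\to0$ in section 1.4 has leading constant $1/(8\pi^2)$, where the residue of \eqref{eq:MB} gives $2/\pi^2$.
Also, the last Barnes integral in section 2.7.2 is twice the stated value.
Together these change $2^{14}$ to $2^9$.
\item Section 2.7.1 finds a power series in $8\pi^3iy_1y_2$, in agreement with \eqref{eq:E4}.
At $y_2=-1$ this is $J_{w_4}(-y_1,\mu)$.
\end{enumerate}
With these changes the two computations agree.
The constants $-1/(16\pi)$ and $1/(8\pi)$, and the series in $-8\pi^3iy_1$, are also the ones that occur in the non-spherical kernels of \cite{B3}.

\end{document}
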